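\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\begin{document}

\title[A short proof of sharp hypercontractivity]{A short proof of sharp hypercontractivity for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Much recent progress on growth and mixing in symmetric groups rests on the sharp
hypercontractive inequality of Keevash and Lifshitz for global functions, and on the
accompanying level $d$ inequality. Their proof transfers two theorems of Keller, Lifshitz
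and Marcus from a product space, using representation theory and the spectrum of the Kneser
graph to control the loss. In this paper we prove both inequalities from first principles.
We use a coupling for which the correlation to be bounded from below is an average of squares,
and we obtain the product space inequalities from a short induction on vector-valued functions.
The argument improves the constants and removes the restriction to degrees $d\le 10^{-5}n$.
\end{abstract}

\maketitle

\section{Introduction}

Bonami's hypercontractivity theorem (see \cite[Chapter 9]{OD}) implies that a small subset of
the discrete cube has little Fourier weight in low degrees. This is false in the symmetric group,
where the set $\{\sigma:\sigma(1)=1\}$ has density $1/n$ and an indicator of degree one.
The same obstruction occurs in product spaces over large alphabets. There Keevash, Lifshitz,
Long and Minzer \cite{KLLM} recovered hypercontractivity for \emph{global} functions, those
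whose norm cannot be greatly increased by fixing a few coordinates, and Keller, Lifshitz and
Marcus \cite{KLM} found the optimal noise rate up to a constant factor.

For $S_n$, the first result of this kind is due to Filmus, Kindler, Lifshitz and Minzer \cite{FKLM}.
The sharp form is the main theorem of Keevash and Lifshitz \cite{KL}, whose applications include
diameter bounds for Cayley graphs and analogues of Bogolyubov's lemma and Roth's theorem.
Their inequalities have since been used for character bounds \cite{LM} and forbidden
intersections \cite{KLS}. Here we give a self-contained proof, using nothing beyond linear algebra,
Taylor's theorem and the inequalities of H\"older and Jensen.

\subsection{Results}

All norms and inner products of functions are taken under the uniform probability measure
on their domain, and logarithms are natural. We view $S_n$ as a subset of $[n]^n$, the set of
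all maps from $[n]$ to itself.

\subsubsection*{Globalness}
Let $f$ be a real function on $S_n$ or on $[n]^m$. A \emph{$t$-restriction} of $f$ is its restriction
to a non-empty set defined by prescribing the values of $t$ coordinates. In $S_n$ such a set is called
a \emph{$t$-umvirate}, and we write $U_{S\to a}=\{\sigma\in S_n:\sigma(i)=a_i\text{ for all }i\in S\}$.

\begin{defn}
We call $f$ \emph{$(r,\gamma,d)$-global in $L^p$} if every $t$-restriction $f_*$ with $0\le t\le d$
satisfies $\|f_*\|_p\le r^t\gamma$. We call it \emph{$(r,\gamma)$-global} if this holds with $p=2$ for all $t$.
We call it \emph{$(r,\gamma_1,\gamma_2,d)$-biglobal} if it is $(r,\gamma_p,d)$-global in $L^p$ for both $p=1$ and $p=2$.
\end{defn}

An \emph{$I$-junta} is a function determined by the coordinates in $I$. The space $V_{\le d}$ is spanned
by the $I$-juntas with $|I|\le d$. On $S_n$ it consists of the polynomials of degree at most $d$ in the
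indicators $1_{\sigma(i)=j}$. The orthogonal projection on $V_{\le d}$ is denoted by $f\mapsto f^{\le d}$,
and $f^{=d}=f^{\le d}-f^{\le d-1}$.

\subsubsection*{Hypercontractivity}
Our first result contains \cite[Theorem 1.10]{KL}. That theorem has $72$ in place of $e^2$ and $16$
in place of $8$, and assumes $d\le10^{-5}n$.

\begin{thm}\label{thm:hyp}
There are self-adjoint operators $\T_\rho$ on $L^2(S_n)$, for $\rho\in(0,1)$, such that:
\begin{enumerate}
\item $\langle \T_\rho f,f\rangle\ge(\rho/e^2)^d\|f\|_2^2$ whenever $0\le d\le n$ and $f\in V_{\le d}$;
\item $\|\T_\rho f\|_q^q\le\gamma^{q-2}\|f\|_2^2$ whenever $f$ is $(r,\gamma)$-global, $q\ge2$ and
$\rho\le\frac{\log q}{8rq}$;
\item $\T_\rho$ commutes with the left and right actions of $S_n$.
\end{enumerate}
\end{thm}

\subsubsection*{The level $d$ inequality}
The applications in \cite{KL} go through the following companion estimate.

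\begin{thm}\label{thm:level}
Let $r\ge1$, $\gamma_2\ge\gamma_1>0$ and $1\le d\le n$. Every $(r,\gamma_1,\gamma_2,d)$-biglobal
$f\in L^2(S_n)$ satisfies
\[
\|f^{=d}\|_2^2\le\|f^{\le d}\|_2^2\le
\gamma_1^2\Big(750\,r^2\max\big\{1,\,d^{-1}\log(\gamma_2/\gamma_1)\big\}\Big)^d .
\]
\end{thm}

This contains both assertions of \cite[Theorem 4.1]{KL}. The first has constant $10^6$ and assumes
$d\le\min\{\frac14\log(\gamma_2/\gamma_1),10^{-5}n\}$. The second follows on bounding the maximum
by $\log(e\gamma_2/\gamma_1)$. If $A\sub S_n$ has density $\mu>0$ and $1_A$ is $(r,\sqrt\mu)$-global,
then $1_A$ is $(r^2,\mu,\sqrt\mu,d)$-biglobal. Thus we also recover \cite[Theorem 1.8]{KL}, in the form
\[
\|1_A^{=d}\|_2^2\le\mu^2\big(750\,r^4d^{-1}\log(1/\mu)\big)^d\qquad\text{for }1\le d\le\log(1/\mu).
\]

\subsection{Comparison with earlier proofs}

\subsubsection*{Couplings}
The plan of pulling back a noise operator along a coupling with a product space comes from \cite{FKLM}.
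There a partial permutation is extracted greedily from independent data and then completed at random.
Keevash and Lifshitz use a greedy coupling with $[n]^n$, and their main difficulty is to show that it
retains enough of each low degree function. They average over orderings of the coordinates, split the
resulting operator into a main term and error terms by a `staying decomposition', and bound the
errors using the branching rule and the Kneser spectrum \cite[Sections 2.1--2.3 and 3.3--3.7]{KL}.

We change the coupling. When several coordinates of $x\in[n]^n$ share a value, we discard
\emph{all} of them. The correlation in question then becomes an average of squares
(see \eqref{eq:square}), so we can drop everything except the main term. The coupling is also invariant
on both sides, so no averaging over orderings is needed. From \cite{KL} we keep the symmetry argument
for Lemma \ref{lem:global}, the reduction to juntas, the test function $\tilde f$ in Lemma \ref{lem:junta},
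and the idea of pulling back the projection on $V_{\le d}$.

\subsubsection*{Product spaces}
The proof in \cite{KL} takes the two main theorems of \cite{KLM} as input. We prove the versions we need,
Theorem \ref{thm:product} and Lemma \ref{lem:level}; up to formulation and constants, these statements are due
to \cite{KLM}. Like that paper, we start from an inequality in one variable. Ours is a Rosenthal-type
estimate with a standard proof by Taylor expansion (compare \cite{Pin}, and see \cite{GLZ} for the iteration
of such estimates over several coordinates). The simplification is that for vector-valued functions
the desired inequality serves as its own induction hypothesis. The passage from there to the level $d$
inequality, by induction on the degree through derivatives, follows \cite{FKLM,KLM}.

\subsection{Organisation of the paper}

Section \ref{sec:product} treats product spaces. In Section \ref{sec:hyp} we introduce the coupling and
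prove Theorem \ref{thm:hyp}. Theorem \ref{thm:level} is proved in Section \ref{sec:level}.

\section{Analysis on product spaces}\label{sec:product}

In this section we prove hypercontractivity for functions on $[n]^m$ with small derivatives.
We allow values in any finite-dimensional real inner product space $H$, with norm $|\cdot|$,
and write $\|F\|_p=(\E|F|^p)^{1/p}$.

\subsection{Noise and derivatives}

Let $E_i$ be the operator that averages over coordinate $i$. The $E_i$ are commuting orthogonal
projections, so each $F\colon[n]^m\to H$ is the orthogonal sum of its Efron--Stein components
\[
F^{=S}=\prod_{i\in S}(1-E_i)\prod_{i\notin S}E_i\,F\qquad(S\sub[m]).
\]
Each $F^{=S}$ is an $S$-junta, and if $F$ is an $I$-junta then $F^{=S}=0$ unless $S\sub I$.
Hence $F^{\le d}=\sum_{|S|\le d}F^{=S}$.

For $\rho\in(0,1)$ the \emph{noise operator} is $\N_\rho=\prod_i\big(\rho+(1-\rho)E_i\big)$.
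It is self-adjoint, is a contraction in every $L^p$ with $p\ge1$, and multiplies $F^{=S}$ by $\rho^{|S|}$.
In particular,
\begin{equation}\label{eq:noise}
\langle \N_\rho F,F\rangle\ge\langle \N_\rho F^{\le d},F\rangle\ge\rho^d\|F^{\le d}\|_2^2 .
\end{equation}

Write $F_{i\to a}$ for the restriction of $F$ to $x_i=a$, regarded as a function of the other coordinates,
and let
\[
D_{i\to a}F=\big((1-E_i)F\big)_{i\to a}=F_{i\to a}-\E_{b\in[n]}F_{i\to b}.
\]
A \emph{derivative of order $t$} is a composition $D$ of $t$ such operators in distinct coordinates.
The identity is the derivative of order $0$. From the definitions, $D_{i\to a}(F^{=S})$ equals
$(D_{i\to a}F)^{=S\sm\{i\}}$ if $i\in S$ and vanishes otherwise. So for $D$ of order $t$ we have
\begin{equation}\label{eq:commute}
D(F^{\le d})=(DF)^{\le d-t}\ \text{ if }t\le d,\qquad D(F^{\le d})=0\ \text{ if }t>d.
\end{equation}

\begin{lem}\label{lem:derivative}
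Let $p\ge1$, let $F$ be $(r,\gamma,d)$-global in $L^p$ and let $D$ be a derivative of order $t\le d$.
Then $DF$ is $(r,(2r)^t\gamma,d-t)$-global in $L^p$.
\end{lem}

\begin{proof}
By iteration it is enough to treat $t=1$. Every $F_{i\to b}$ is $(r,r\gamma,d-1)$-global in $L^p$,
so this case follows from the triangle inequality.
\end{proof}

\subsection{Induction on the coordinates}

For the rest of the section we fix $q\ge2$, $R>0$ and $\rho\in(0,1)$, and set
\begin{equation}\label{eq:theta}
\theta=(q-1)\rho^2(1+2R\rho)^{q-2}\le q\rho^2e^{2R\rho q}.
\end{equation}
The following result will be applied with $R=2r$ for Theorem \ref{thm:hyp}, and with $R$ of order
$q^{-1/2}$ for Theorem \ref{thm:level}.

\begin{thm}\label{thm:product}
Suppose $\theta\le\frac12$. Let $F\colon[n]^m\to H$ satisfy $\|DF\|_2\le R^t\gamma$ for every $t\ge0$
and every derivative $D$ of order $t$. Then $\|\N_\rho F\|_q^q\le\gamma^{q-2}\|F\|_2^2$.
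\end{thm}

We first deduce it from a lemma in one variable, which is proved in the next subsection.

\begin{lem}\label{lem:one}
If $u\in H$ and $Y$ is a finitely supported random vector in $H$ with $\E Y=0$, then
\[
\E|u+\rho Y|^q\le\big(|u|^2+\theta\,\E|Y|^2\big)^{q/2}+\theta R^{2-q}\,\E|Y|^q .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:product}]
We use induction on $m$, for all $H$ and $\gamma$ at once. If $m=0$ then $F$ is a single vector
with $|F|\le\gamma$, and the claim is clear.

For $m\ge1$, define functions on $[n]^{m-1}$ by $F_0=\E_bF_{m\to b}$ and $F_a=D_{m\to a}F$ for $a\in[n]$.
With $a$ uniform in $[n]$ we have $\E_aF_a=0$, and
\[
F(y,a)=F_0(y)+F_a(y),\qquad \N_\rho F(y,a)=\N_\rho F_0(y)+\rho\,\N_\rho F_a(y).
\]
We collect these functions into
\[
G=\big(F_0,\sqrt{\theta/n}\,F_1,\dots,\sqrt{\theta/n}\,F_n\big)\colon[n]^{m-1}\to H^{n+1},
\]
so that $|\N_\rho G(y)|^2=|\N_\rho F_0(y)|^2+\theta\,\E_a|\N_\rho F_a(y)|^2$.
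Applying Lemma \ref{lem:one} for each $y$ and averaging gives
\begin{equation}\label{eq:step}
\|\N_\rho F\|_q^q\le\|\N_\rho G\|_q^q+\theta R^{2-q}\,\E_a\|\N_\rho F_a\|_q^q .
\end{equation}

Let $D$ be a derivative of order $t$ in the first $m-1$ coordinates. Then $DF_a$ is a derivative of $F$
of order $t+1$, so $\|DF_a\|_2\le R^t\cdot R\gamma$. Also, as $\E_aDF_a=0$ and $\theta\le1$,
\[
\|DG\|_2^2\le\|DF_0\|_2^2+\E_a\|DF_a\|_2^2=\|DF\|_2^2\le(R^t\gamma)^2 .
\]
Thus the induction hypothesis applies to $G$ with parameter $\gamma$, and to each $F_a$ with parameter $R\gamma$.
The powers of $R$ in \eqref{eq:step} cancel, leaving
\begin{align*}
\|\N_\rho F\|_q^q&\le\gamma^{q-2}\big(\|G\|_2^2+\theta\,\E_a\|F_a\|_2^2\big)\\
&=\gamma^{q-2}\big(\|F_0\|_2^2+2\theta\,\E_a\|F_a\|_2^2\big)\le\gamma^{q-2}\|F\|_2^2 .\qedhere
\end{align*}
\end{proof}

\subsection{One variable}

\begin{proof}[Proof of Lemma \ref{lem:one}]
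Fix $v\in H$. The function $\varphi(s)=|u+sv|^q$ is twice continuously differentiable. Writing $w=u+sv$, we have
\[
\varphi''(s)=q|w|^{q-2}|v|^2+q(q-2)|w|^{q-4}\langle w,v\rangle^2\le q(q-1)|w|^{q-2}|v|^2,
\]
where the second summand is read as $0$ if $w=0$. For $0\le s\le\rho$ we have
$|w|\le(1+2R\rho)\max\{|u|,|v|/(2R)\}$. So Taylor's theorem gives
\[
|u+\rho v|^q\le|u|^q+q\rho|u|^{q-2}\langle u,v\rangle
+\tfrac q2\theta|u|^{q-2}|v|^2+\tfrac q2\theta(2R)^{2-q}|v|^q .
\]
Put $v=Y$ and take expectations. The second term vanishes. The first and third terms sum to at most
$(|u|^2+\theta\,\E|Y|^2)^{q/2}$, by convexity of $z\mapsto z^{q/2}$. The last is at most
$\theta R^{2-q}\E|Y|^q$, as $q/2\le2^{q-2}$.
\end{proof}

\section{Hypercontractivity}\label{sec:hyp}

Here we prove Theorem \ref{thm:hyp}. We need an operator from $L^2(S_n)$ to $L^2([n]^n)$ that
preserves globalness and does not lose too much weight in low degrees.

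\subsection{Coupling}

\begin{defn}[Singleton coupling]
For $x\in[n]^n$ let
\[
S(x)=\{i: x_j\ne x_i\text{ for all }j\ne i\},\qquad
U(x)=\{\sigma\in S_n:\sigma(i)=x_i\text{ for all }i\in S(x)\}.
\]
The values of $x$ on $S(x)$ are distinct, so $U(x)$ is non-empty.
Choose $x$ uniformly in $[n]^n$ and then $\sigma$ uniformly in $U(x)$.
Define $B\colon L^2(S_n)\to L^2([n]^n)$ by $Bf(x)=\E[f(\sigma)\mid x]$, the mean of $f$ on $U(x)$.
\end{defn}

\subsubsection*{Symmetry}
The group $S_n$ acts on both $[n]^n$ and $S_n$ by composition on either side. The left action
relabels the values, and the right action permutes the coordinates. For $\alpha,\beta\in S_n$ we have
$U(\alpha x\beta)=\alpha U(x)\beta$, so
\begin{equation}\label{eq:invariance}
(\alpha x\beta,\alpha\sigma\beta)\text{ has the same distribution as }(x,\sigma).
\end{equation}
In particular $\sigma$ is uniform in $S_n$, and the adjoint of $B$ is $B^*F(\sigma)=\E[F(x)\mid\sigma]$.
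As conditional expectations, $B$ and $B^*$ are contractions in $L^p$ for $p\ge1$.
By \eqref{eq:invariance} they commute with both actions. So do $\N_\rho$ and the projection
$F\mapsto F^{\le d}$ on $L^2([n]^n)$, as their definitions are symmetric in the values and in the coordinates.

\subsubsection*{Globalness}
Left invariance is enough to control restrictions, as observed in \cite[Lemma 3.6]{KL}.

\begin{lem}\label{lem:global}
Let $r,p\ge1$. If $f\in L^2(S_n)$ is $(r,\gamma,d)$-global in $L^p$ then so is $Bf$.
\end{lem}

\begin{proof}
Fix $I\sub[n]$ with $|I|=t\le d$ and $a\in[n]^I$. Let $J=\{a_i:i\in I\}$ and let $K\le S_n$ be the pointwise
stabiliser of $J$. The left action of $K$ preserves the event $x_I=a$. So by \eqref{eq:invariance},
the law of $\sigma$ given this event is a mixture of uniform measures on cosets $K\tau$.
Each $K\tau=\{\sigma:\sigma(\tau^{-1}(j))=j\text{ for all }j\in J\}$ is a $|J|$-umvirate, and $|J|\le t$.
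By Jensen's inequality,
\[
\E\big[|Bf(x)|^p\bigm| x_I=a\big]\le\E\big[|f(\sigma)|^p\bigm| x_I=a\big]
\le(r^{|J|}\gamma)^p\le(r^t\gamma)^p .\qedhere
\]
\end{proof}

\subsection{The noise operator on $S_n$}

We define
\[
\T_\rho=B^*\N_\rho B .
\]
Its eigenvalues are controlled by the next lemma, whose proof we postpone until we have deduced the theorem.

\begin{lem}\label{lem:transfer}
For all $f\in L^2(S_n)$ and $0\le d\le n$ we have $\|(Bf)^{\le d}\|_2\ge e^{-d}\|f^{\le d}\|_2$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
The operator $\T_\rho$ is self-adjoint, and (3) holds because each of its factors commutes with both actions.
For (1), if $f\in V_{\le d}$ then \eqref{eq:noise} and Lemma \ref{lem:transfer} give
\[
\langle \T_\rho f,f\rangle=\langle \N_\rho Bf,Bf\rangle\ge\rho^d\|(Bf)^{\le d}\|_2^2\ge(\rho/e^2)^d\|f\|_2^2 .
\]

For (2), suppose first that $r\ge1$. By Lemmas \ref{lem:global} and \ref{lem:derivative}, every derivative $D$
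of order $t$ satisfies $\|DBf\|_2\le(2r)^t\gamma$. Taking $R=2r$ in \eqref{eq:theta} and using
$\log q\le4q^{1/4}$, we have
\[
\theta\le q\rho^2e^{4r\rho q}\le q\Big(\frac{\log q}{8q}\Big)^2\sqrt q=\frac{\log^2q}{64\sqrt q}\le\frac14 .
\]
So Theorem \ref{thm:product} applies to $Bf$, and
\[
\|\T_\rho f\|_q^q\le\|\N_\rho Bf\|_q^q\le\gamma^{q-2}\|Bf\|_2^2\le\gamma^{q-2}\|f\|_2^2 .
\]
If $r<1$ then the $n$-restrictions show that $|f|\le\gamma$ everywhere, so
$\|\T_\rho f\|_q^q\le\|f\|_q^q\le\gamma^{q-2}\|f\|_2^2$.
\end{proof}

\subsection{The eigenvalue bound}

We now prove Lemma \ref{lem:transfer}, starting with juntas. This is the only place where we use
more about the coupling than its symmetry.

\begin{lem}\label{lem:junta}
If $f\in L^2(S_n)$ is an $I$-junta with $|I|=d$ then $\|(Bf)^{\le d}\|_2\ge e^{-d}\|f\|_2$.
\end{lem}

\begin{proof}
Let $\mc E$ be the set of $x\in[n]^n$ that are injective on $I$. For $x\in\mc E$ let $\tilde f(x)$ be the
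common value of $f$ on the permutations that agree with $x$ on $I$, and let $\tilde f=0$ outside $\mc E$.
Then $\tilde f$ is an $I$-junta and $\|\tilde f\|_2^2=\PP(\mc E)\|f\|_2^2\le\|f\|_2^2$. We claim that
\begin{equation}\label{eq:square}
\langle Bf,\tilde f\rangle=\E\big[1_{\mc E}\,(Bf)^2\big].
\end{equation}

To prove this, we partition $\mc E$ into cells $X=\{x\in\mc E: S(x)=S,\ x_S=a\}$. On a non-empty cell $X$
the function $Bf$ is constant, equal to the mean of $f$ on $U_{S\to a}$. So it is enough to show that
this is also the mean of $\tilde f$ on $X$.

Let $J=\{a_i:i\in S\}$, let $K$ be its pointwise stabiliser, and let $Z$ be the set of injective
$z\in[n]^I$ such that
\[
z_i=a_i\ \text{ for }i\in I\cap S,\qquad z_i\notin J\ \text{ for }i\in I\sm S .
\]
Every $\tau\in U_{S\to a}$ has $\tau_I\in Z$. Every $x\in X$ has $x_I\in Z$, because each value in $J$
occurs only once in $x$. The left action of $K$ preserves $X$ and $U_{S\to a}$, and is transitive on $Z$.
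Hence for uniform $x\in X$ and uniform $\tau\in U_{S\to a}$, both $x_I$ and $\tau_I$ are uniform in $Z$.
The two means are therefore equal, which proves \eqref{eq:square}.

Now consider the event $\mc E'=\{I\sub S(x)\}\sub\mc E$. On $\mc E'$ we have $Bf=\tilde f$.
Each injective $z\in[n]^I$ extends to exactly $(n-d)^{n-d}$ points of $\mc E'$ (with $0^0=1$), as the other
coordinates need only avoid the values of $z$. So $\E[\tilde f^2\mid\mc E']=\|f\|_2^2$, and
\[
\PP(\mc E')=\frac{n!}{(n-d)!}\cdot\frac{(n-d)^{n-d}}{n^n}
=\prod_{k=n-d+1}^{n}\Big(1-\frac1k\Big)^{k-1}\ge e^{-d}.
\]
Using \eqref{eq:square} and $\tilde f\in V_{\le d}$, we conclude that
\[
e^{-d}\|f\|_2^2\le\E\big[1_{\mc E'}(Bf)^2\big]\le\langle Bf,\tilde f\rangle
=\langle(Bf)^{\le d},\tilde f\rangle\le\|(Bf)^{\le d}\|_2\|f\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Define $Q$ on $L^2(S_n)$ by $Qf=B^*\big((Bf)^{\le d}\big)$. Then $Q$ is self-adjoint, commutes with the
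right action, and satisfies $\langle Qf,f\rangle=\|(Bf)^{\le d}\|_2^2\ge0$.
The orthogonal projection on the $I$-juntas is $\Pi_If(\sigma)=\E_\beta f(\sigma\beta)$, where $\beta$ is
uniform in the pointwise stabiliser of $I$. Thus $Q$ commutes with every $\Pi_I$, and so preserves
$V_{\le d}$ and its orthogonal complement.

Let $h\in V_{\le d}$ be an eigenvector of $Q$, with eigenvalue $\lambda$. The $I$-juntas with $|I|=d$
span $V_{\le d}$, so $\Pi_Ih\ne0$ for some such $I$. Then $\Pi_Ih$ is both an $I$-junta and an eigenvector
with eigenvalue $\lambda$, so $\lambda\ge e^{-2d}$ by Lemma \ref{lem:junta}. For any $f$ it follows that
$\langle Qf,f\rangle\ge\langle Qf^{\le d},f^{\le d}\rangle\ge e^{-2d}\|f^{\le d}\|_2^2$.
\end{proof}

This completes the proof of Theorem \ref{thm:hyp}.

\section{Level estimates}\label{sec:level}

In this final section we prove Theorem \ref{thm:level}. We start by deducing it from the following
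estimate on product spaces.

\begin{lem}\label{lem:level}
Let $r\ge1$, $q\ge2$, $p=q/(q-1)$ and $0\le d\le m$. If $F\colon[n]^m\to\mathbb R$ is
$(r,\gamma,d)$-global in $L^p$ then $\|F^{\le d}\|_2\le(3r\sqrt q)^d\gamma$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Let $q=4\max\{1,d^{-1}\log(\gamma_2/\gamma_1)\}$ and $p=q/(q-1)$. By H\"older's inequality, every
restriction $f_*$ satisfies $\|f_*\|_p\le\|f_*\|_1^{1-2/q}\|f_*\|_2^{2/q}$. So $f$ is $(r,\gamma,d)$-global
in $L^p$, where
\[
\gamma=\gamma_1(\gamma_2/\gamma_1)^{2/q}\le e^{d/2}\gamma_1 .
\]
The same holds for $Bf$ by Lemma \ref{lem:global}. Now Lemmas \ref{lem:transfer} and \ref{lem:level} give
\[
\|f^{\le d}\|_2^2\le e^{2d}\|(Bf)^{\le d}\|_2^2\le(9e^2r^2q)^d\gamma^2\le(9e^3r^2q)^d\gamma_1^2 .
\]
As $36e^3<750$, the theorem follows.
\end{proof}

The idea for the lemma is that if $F^{\le d}$ were too large, then by induction its derivatives would be
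small in comparison, and Theorem \ref{thm:product} would apply at a noise rate of order $q^{-1/2}$.

\begin{proof}[Proof of Lemma \ref{lem:level}]
We use induction on $d$, for all $m$ and $\gamma$ at once. For $d=0$ we have $|\E F|\le\|F\|_p\le\gamma$.
Let $d\ge1$, write $G=F^{\le d}$ and $\rho=1/(3\sqrt q)$, and suppose for a contradiction that
$\|G\|_2>(r/\rho)^d\gamma$.

If $D$ is a derivative of order $t$ with $1\le t\le d$, then \eqref{eq:commute}, Lemma \ref{lem:derivative}
and the induction hypothesis give
\[
\|DG\|_2=\|(DF)^{\le d-t}\|_2\le(r/\rho)^{d-t}(2r)^t\gamma\le(2\rho)^t\|G\|_2 .
\]
The bound $\|DG\|_2\le(2\rho)^t\|G\|_2$ is trivial for $t=0$, and also for $t>d$, when $DG=0$.
With $R=2\rho$ in \eqref{eq:theta} we have $\theta\le e^{4/9}/9<\frac12$. So Theorem \ref{thm:product},
with $\|G\|_2$ in the role of $\gamma$, gives $\|\N_\rho G\|_q\le\|G\|_2$. By \eqref{eq:noise} and
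H\"older's inequality,
\[
\rho^d\|G\|_2^2\le\langle \N_\rho G,F\rangle\le\|\N_\rho G\|_q\|F\|_p\le\|G\|_2\,\gamma .
\]
Hence $\|G\|_2\le\rho^{-d}\gamma\le(r/\rho)^d\gamma$, which is the required contradiction.
\end{proof}

\end{document}
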